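\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Trace}{\operatorname{Trace}}
\newcommand{\FMMAF}[3]{\langle #1\times #2\times #3\rangle}
\newcommand{\FMMA}[4]{\langle #1\times #2\times #3:#4\rangle}
\newcommand{\FAMMA}[4]{\{#1\times #2\times #3:#4\}}
\newcommand{\Rank}[3]{\mathrm{R}\FMMAF{#1}{#2}{#3}}
\newcommand{\BRank}[3]{\underline{\mathrm{R}}\FMMAF{#1}{#2}{#3}}

\title{The bounds $58$, $98$ and $89$ for small matrix products\\
follow by adding a row and a column}
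\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Sedoglavic and Smirnov:
the product of a $3\times5$ by a $5\times5$ matrix has tensor rank at most~$58$,
and the product of two $5\times5$ matrices has tensor rank at most~$98$ and
border rank at most~$89$. The proof holds over every field and can be checked by
hand. Its principle is that, in inner dimension~$n$, a new row and a new column
of the result together cost $n^2+2n$ multiplications. Combined with a known
scheme for $3\times3$ matrices, the same argument lowers $89$ to~$88$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Since Strassen multiplied $2\times2$ matrices with seven
multiplications~\cite{Strassen}, many fast algorithms have been found for other
small sizes. Most of the recent ones come from a computer search, and their proof
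is the expansion of a long list of products. This note replaces two such lists by
an argument. We first fix the vocabulary.

\begin{definitions}\label{def:rank}
Let $\F$ be a field and let $X$ and $Y$ be matrices of indeterminates. A
\emph{product} is a linear form in $X$ times a linear form in~$Y$. The
\emph{rank} of a family of bilinear forms is the least number of products whose
linear span contains the family. For the \emph{border rank}, coefficients are
taken in $\F[\epsilon,\epsilon^{-1}]$, and for each form $\varphi$ of the family
the span need only contain some $\varphi+O(\epsilon)$. Here $O(\epsilon^h)$ stands
for a form with coefficients in $\epsilon^h\F[\epsilon]$.

When $X$ is $m\times n$ and $Y$ is $n\times p$, we write $\Rank{m}{n}{p}$ and
$\BRank{m}{n}{p}$ for the rank and the border rank of the entries of~$XY$. As
in~\cite{SS}, $\FMMA{m}{n}{p}{r}$ is an exact scheme with $r$ products and
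$\FAMMA{m}{n}{p}{r}$ is an approximate one.
\end{definitions}

The upper bound on $\Rank555$ went from $100$~\cite{Makarov} to
$99$~\cite{Sedoglavic}, and then to $98$ with the following result.

\begin{theorem}[Sedoglavic and Smirnov~\cite{SS}]\label{thm:main}
Over every field,
\[
\Rank355\le58,\qquad \Rank555\le98,\qquad \BRank555\le89 .
\]
\end{theorem}

The proof in~\cite{SS} lists $58$ exact and $55$ approximate rank-one tensors found
by numerical optimization. It also imports three other schemes:
$\FMMA255{40}$ from~\cite{HK}, and $\FAMMA333{20}$ and $\FAMMA233{14}$
from~\cite{Smirnov}. Later computer searches lowered the second bound to
$97$~\cite{KM} and to $93$~\cite{MP}; these bounds do not give the first or the
third.

The proof below imports no scheme. It consists of a few identities valid in all
sizes and one computation with $3\times3$ matrices. The three numbers arise as
\[
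58=23+2\cdot15+5,\qquad
98=58+(7+3\cdot8+3\cdot3),\qquad
89=2\cdot24+36+5,
\]
where $8$, $15$ and $24$ are the values of $n^2+2n$ for $n=2,3,4$.

Several ingredients are due to others. Summing one array of products along its
rows and along its columns is Pan's aggregation, in its exact and approximate
forms~\cite{Pan78,Pan18}. Sharing products between copies of Strassen's
algorithm is the method of Hopcroft and Kerr~\cite{HK}. Gluing partial
approximate products goes back to Bini, Capovani, Romani and Lotti~\cite{Bini},
and Lemma~\ref{lem:schonhage} is Sch\"onhage's scheme~\cite{Schonhage}. Finally,
we obtained the construction of Section~\ref{sec:exact} by taking apart the
tensor of~\cite{SS}; in particular, the products of Lemma~\ref{lem:core3} are
adapted from it. Our contribution is to isolate and prove the general mechanism
(Proposition~\ref{prop:border}), and to find the partition of
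Section~\ref{sec:89}, which makes all the numerically found approximate schemes
unnecessary.

\section{Bilinear and trilinear representations of matrix multiplication}
\label{sec:rep}

Throughout, $x_i$ is row $i$ of $X=(x_{ij})$, $y_j$ is column $j$ of $Y=(y_{ij})$,
and $z_{ij}=x_i\cdot y_j$ is the corresponding entry of~$XY$.

We start by writing Strassen's algorithm in the form that we shall use. For a
row $c$, a column $d$ and two indices $i\ne j$, consider the products
\[
\kappa_{ij}(c,d)=(c_i+c_j)\,d_i,\qquad \lambda_{ij}(c,d)=c_j\,(d_i-d_j).
\]
They give a second way to compute an inner product of length two:
\begin{equation}\label{eq:S0}
\kappa_{ij}(c,d)-\lambda_{ij}(c,d)=c_id_i+c_jd_j .
\end{equation}

\begin{lemma}[Strassen's identities]\label{lem:strassen}
Let $a,c$ be rows, let $b,d$ be columns, let $i\neq j$, and put
$\mu=(a_i+c_i+c_j)(b_j-d_j+d_i)$. Then
\begin{align}
\mu+a_jb_j&=(a_id_i+a_jd_j)+\kappa_{ij}(c,d)+\kappa_{ji}(a+c,b-d),\label{eq:S1}\\
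\mu-a_ib_i&=(c_ib_i+c_jb_j)+\lambda_{ij}(c,d)+\lambda_{ji}(a+c,b-d).\label{eq:S2}
\end{align}
\end{lemma}

\begin{proof}
For~\eqref{eq:S1}, add $\mu=a_id_i+(c_i+c_j)d_i+(a_i+c_i+c_j)(b_j-d_j)$ and
$a_jb_j=a_jd_j+a_j(b_j-d_j)$. For~\eqref{eq:S2}, add
$\mu=c_jb_j+c_j(d_i-d_j)+(a_i+c_i)(b_j-d_j+d_i)$ and
$-a_ib_i=c_ib_i-(a_i+c_i)b_i$.
\end{proof}

For vectors of length two, \eqref{eq:S0}--\eqref{eq:S2} show that $a\cdot b$,
$a\cdot d$, $c\cdot b$ and $c\cdot d$ are spanned by seven products: $a_ib_i$,
$a_jb_j$, $\mu$, the two $\kappa$'s and the two $\lambda$'s.

\subsection{Rotating and adding schemes}\label{sec:rules}

Attach a new indeterminate $w_s$ to each member of a family $(\varphi_s)$ of
bilinear forms. The family has rank at most $r$ exactly when the trilinear form
$\sum_s\varphi_sw_s$ is a sum of $r$ terms, each a product of three linear forms,
one in each group of variables. The same holds for border rank, up to
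$O(\epsilon)$. So we may bound the rank or border rank of a trilinear form by
taking its coefficients with respect to any one of the three groups, and both
quantities are subadditive.

The trilinear form of matrix multiplication is $\Trace(ABC)=\Trace(CAB)$. This
rotation, and a splitting of the inner dimension, give
\begin{equation}\label{eq:rules}
\Rank355=\Rank535,\qquad \Rank555\le\Rank535+\Rank525 .
\end{equation}

\section{Exact algorithms}\label{sec:exact}

By~\eqref{eq:rules}, we need schemes $\FMMA535{58}$ and $\FMMA525{40}$. We obtain
both by adding rows and columns to a square product.

\subsection{How to add rows and columns}

Let $n\ge2$ be the inner dimension. For distinct $i,j\le n$, we abbreviate
\[
\kappa_{ij}=\kappa_{ij}(x_i,y_j)=(x_{ii}+x_{ij})\,y_{ij},\qquad
\lambda_{ij}=\lambda_{ij}(x_i,y_j)=x_{ij}\,(y_{ij}-y_{jj}),
\]
and we put $K_j=\sum_{i\ne j}\kappa_{ij}$ and $L_i=\sum_{j\ne i}\lambda_{ij}$.
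These sums are the error terms that appear when a row and a column are added.
They do not depend on the new row and column, so we ask the square algorithm to
supply them once and for all.

\begin{definition}\label{def:core}
A \emph{core of order $n$} is a set of products whose span contains $z_{ij}$,
$K_j$ and $L_i$ for all $i,j\le n$, as well as $\kappa_{12}$ and $\lambda_{12}$.
\end{definition}

\begin{proposition}\label{prop:border}
If there is a core of order $n$ with $r$ products, then for every $t\ge0$,
\[
\Rank{(n+t)}{n}{(n+t)}\le r+t\,(n^2+2n)+\binom t2(2n-1).
\]
\end{proposition}

\begin{proof}
Let $X$ be $(n+t)\times n$ and $Y$ be $n\times(n+t)$. We start from the core and
add products. The symbol $\equiv$ denotes equality modulo the span of the
products chosen so far.

\emph{Step 1: for each $p>n$, the entries $z_{pp}$, $z_{pj}$, $z_{ip}$
$(i,j\le n)$ cost $n^2+2n$ products.}
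Add the $n$ products $x_{pi}y_{ip}$, whose sum is $z_{pp}$, and the $n(n-1)$
products
\[
\mu^{p}_{ij}=(x_{pi}+x_{ii}+x_{ij})(y_{jp}-y_{jj}+y_{ij}),\qquad i\ne j .
\]
Under the substitution $y_{jp}=y_{jj}$, the product $\mu^p_{ij}$ becomes
$x_{pi}y_{ij}+\kappa_{ij}$. Under the substitution $x_{pi}=-x_{ii}$, it becomes
$x_{ij}y_{jp}+\lambda_{ij}$. Therefore
\begin{align*}
\sum_{i\ne j}\mu^p_{ij}+x_{pj}y_{jp}-K_j-z_{pj}
 &\quad\text{is divisible by } y_{jp}-y_{jj} &&\text{for each } j\le n,\\
\sum_{j\ne i}\mu^p_{ij}-x_{pi}y_{ip}-L_i-z_{ip}
 &\quad\text{is divisible by } x_{pi}+x_{ii} &&\text{for each } i\le n.
\end{align*}
A bilinear form divisible by a linear form is a product. Adding these $2n$
products gives $z_{pj}\equiv z_{ip}\equiv0$.

\emph{Step 2: for each pair $q>p>n$, the entries $z_{pq}$ and $z_{qp}$ cost
$2n-1$ products.}
Put $u=x_p+x_1$ and $v=y_p-y_2$. Apply Lemma~\ref{lem:strassen} with
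$(i,j)=(1,2)$ and $(a,b,c,d)=(x_p,y_p,x_1,y_2)$, so that $\mu=\mu^p_{12}$. The
span already contains $\mu^p_{12}$, $\kappa_{12}$, $\lambda_{12}$, $z_{p2}$,
$z_{1p}$ and every $x_{ph}y_{hp}$. Hence, with all sums over $3\le h\le n$,
\begin{align*}
\kappa_{21}(u,v)&\equiv-x_{p1}y_{12}-x_{p2}y_{22}
 \equiv\sum x_{ph}y_{h2}\equiv-\sum x_{ph}v_h,\\
\lambda_{21}(u,v)&\equiv-x_{11}y_{1p}-x_{12}y_{2p}
 \equiv\sum x_{1h}y_{hp}\equiv\sum u_hy_{hp}.
\end{align*}
Apply the lemma again with $(i,j)=(2,1)$ and $(a,b,c,d)=(x_q,y_q,u,v)$, and add its
three products $\mu$, $\kappa_{12}(x_q+u,y_q-v)$ and $\lambda_{12}(x_q+u,y_q-v)$.
Since $x_{q1}y_{1q}\equiv x_{q2}y_{2q}\equiv0$, it gives
$x_{q1}v_1+x_{q2}v_2\equiv-\kappa_{21}(u,v)$ and
$u_1y_{1q}+u_2y_{2q}\equiv-\lambda_{21}(u,v)$. As $z_{q2}\equiv z_{1q}\equiv0$, we
conclude that
\[
z_{qp}\equiv x_q\cdot v\equiv\sum(x_{qh}+x_{ph})\,v_h,\qquad
z_{pq}\equiv u\cdot y_q\equiv\sum u_h\,(y_{hq}-y_{hp}).
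\]
Add the $2(n-2)$ products on the right. This step has used $3+2(n-2)=2n-1$
products.
\end{proof}

\subsection{Cores of orders two and three}

In the two orders that we need, a core costs no more than the algorithms of
Strassen~\cite{Strassen} and Laderman~\cite{Laderman}.

\begin{lemma}\label{lem:core2}
There is a core of order $2$ with $7$ products.
\end{lemma}

\begin{proof}
Take Strassen's seven products for $(i,j)=(1,2)$ and
$(a,b,c,d)=(x_2-x_1,\,y_1+y_2,\,x_1,\,y_2)$. By bilinearity they span the four
entries of~$XY$. Since $a+c=x_2$ and $b-d=y_1$, they include $\kappa_{12}=K_2$,
$\lambda_{12}=L_1$, $\kappa_{21}=K_1$ and $\lambda_{21}=L_2$.
\end{proof}

\begin{lemma}\label{lem:core3}
There is a core of order $3$ with $23$ products.
\end{lemma}

\begin{proof}
In this proof, $(i,j)$ is $(1,2)$ or $(2,1)$. For each of these two pairs, take
the eight products
\begin{gather*}
\kappa_{ij},\qquad \lambda_{ij},\qquad \kappa_{3i},\qquad \lambda_{i3},\qquad
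x_{i3}y_{3j},\qquad e_i=(x_{i3}-x_{3i})(y_{i3}+y_{3i}),\\
\kappa'_i=(x_{ii}+x_{i3}-x_{ji})\,y_{i3},\qquad
\lambda'_i=x_{3i}\,(y_{3i}-y_{ii}+y_{ij}).
\end{gather*}
Take also the seven products
\begin{align*}
f&=(x_{11}+x_{12}+x_{31})(y_{12}-y_{21}),&
s_1&=(x_{11}-x_{21}+x_{31})(y_{11}-y_{21}+y_{13}),\\
f'&=(x_{11}+x_{12}+x_{31}+x_{32})\,y_{21},&
s_2&=(x_{22}+x_{21}+x_{32})(y_{22}-y_{21}+y_{23}),\\
g&=(x_{12}+x_{21})(y_{12}-y_{22}-y_{23}),&
s_3&=(x_{13}+x_{23}+x_{33})(y_{31}+y_{32}+y_{33}),\\
g'&=x_{21}\,(y_{12}-y_{22}-y_{23}+y_{13}).
\end{align*}
The span visibly contains $\kappa_{12}$, $\lambda_{12}$, $K_1$, $K_2$, $L_1$
and~$L_2$. It also contains
\[
U=g'-g+\lambda_{12}=x_{12}y_{23}+x_{21}y_{13},\qquad
V=f+f'-\kappa_{12}=x_{31}y_{12}+x_{32}y_{21}.
\]
Since $\kappa'_i=\kappa_{i3}-x_{ji}y_{i3}$ and
$\lambda'_i=\lambda_{3i}+x_{3i}y_{ij}$, we have
\[
K_3=\kappa'_1+\kappa'_2+U,\qquad L_3=\lambda'_1+\lambda'_2-V,
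\]
and~\eqref{eq:S0} gives the six entries off the diagonal:
\[
z_{ij}=\kappa_{ij}-\lambda_{ij}+x_{i3}y_{3j},\qquad
z_{i3}=\kappa'_i-\lambda_{i3}+U,\qquad
z_{3i}=\kappa_{3i}-\lambda'_i+V .
\]
Each diagonal entry is obtained by expanding three products:
\begin{align*}
s_1+e_1-f&=z_{11}+\kappa'_1-\lambda'_1-\kappa_{12}+\lambda_{21},\\
s_2+e_2+g&=z_{22}+\kappa'_2-\lambda'_2-\kappa_{21}+\lambda_{12},\\
s_3-e_1-e_2&=z_{33}+\kappa_{31}+\kappa_{32}-\lambda_{13}-\lambda_{23}
 +x_{13}y_{32}+x_{23}y_{31}.\qedhere
\end{align*}
\end{proof}

\subsection{Upper bounds 58 and 98 on tensor rank}

Proposition~\ref{prop:border}, with $(n,r,t)=(3,23,2)$ and then $(2,7,3)$, gives
\[
\Rank535\le23+2\cdot15+5=58,\qquad
\Rank525\le7+3\cdot8+3\cdot3=40 .
\]
The second inequality recovers the bound of Hopcroft and Kerr~\cite{HK}.
By~\eqref{eq:rules}, $\Rank355\le58$ and $\Rank555\le98$. These are the first two
assertions of Theorem~\ref{thm:main}.

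\section{Approximate algorithms}\label{sec:approx}

In an approximate algorithm, the error terms caused by a new row and column can
be pushed to a higher order in~$\epsilon$. No core is then needed, and this
section does not depend on the previous one.

\subsection{Two approximate products}

The first is a partial matrix product, computed by Pan's approximate aggregation
(see~\cite[\S~10]{Pan18}). What matters for us is that the corner entry comes at
no extra cost.

\begin{lemma}\label{lem:hook}
Let $X$ be $(n+1)\times n$ and $Y$ be $n\times(n+1)$. The $2n+1$ entries of $XY$
that lie in a given row or a given column have border rank at most $n^2+2n$.
\end{lemma}

\begin{proof}
After permuting the rows of $X$ and the columns of $Y$, both the row and the
column have index $p=n+1$. For $i,j\le n$, let
$\pi_{ij}=(x_{pi}+\epsilon x_{ij})(y_{jp}+\epsilon y_{ij})$. Then
$\sum_i\pi_{ii}=z_{pp}+O(\epsilon)$, and each of the other $2n$ entries takes one
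more product:
\begin{align*}
\sum_i\pi_{ij}-\Bigl(\sum_i(x_{pi}+\epsilon x_{ij})\Bigr)y_{jp}
 &=\epsilon z_{pj}+O(\epsilon^2),\\
\sum_j\pi_{ij}-x_{pi}\Bigl(\sum_j(y_{jp}+\epsilon y_{ij})\Bigr)
 &=\epsilon z_{ip}+O(\epsilon^2).\qedhere
\end{align*}
\end{proof}

The second is Sch\"onhage's $\FAMMA333{21}$~\cite{Schonhage}, written for an
arbitrary outer dimension.

\begin{lemma}\label{lem:schonhage}
For every $m\geq1$, $\BRank{m}{3}{m}\le2m^2+m$.
\end{lemma}

\begin{proof}
For $i,j\le m$ with $i\ne j$, take the products
$\gamma_j=x_{j1}(y_{2j}+y_{3j})$ and
\begin{align*}
\alpha_{ij}&=(x_{j1}+\epsilon^2x_{i2})(y_{2j}-\epsilon y_{1i}),&
\beta_{ij}&=(x_{j1}+\epsilon^2x_{i3})(y_{3j}+\epsilon y_{1i}),\\
\alpha_{jj}&=(x_{j1}+\epsilon^2x_{j2})(y_{2j}+\epsilon^2y_{1j}),&
\beta_{jj}&=(x_{j1}+\epsilon^2x_{j3})\,y_{3j}.
\end{align*}
Then $\alpha_{jj}+\beta_{jj}-\gamma_j=\epsilon^2z_{jj}+O(\epsilon^3)$. For
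$i\ne j$, the three terms of $z_{ij}$ are given by
\[
\alpha_{ij}+\beta_{ij}-\gamma_j
 =\epsilon^2(x_{i2}y_{2j}+x_{i3}y_{3j})+O(\epsilon^3),\qquad
\beta_{ji}-\beta_{ii}=\epsilon\,x_{i1}y_{1j}+O(\epsilon^2).\qedhere
\]
\end{proof}

\subsection{Upper bound 89 on border rank}\label{sec:89}

Let $A$, $B$ and $C$ be $5\times5$ matrices. We split
$\Trace(ABC)=\sum_{i,j,k}a_{ij}b_{jk}c_{ki}$ into four parts:
\begin{align*}
\mathcal T_1&=\sum_{i=5\text{ or }j=5}a_{ij}\sum_{k\le4}b_{jk}c_{ki},&
\mathcal T_2&=\sum_{i=4\text{ or }k=5}c_{ki}\sum_{j\le4}a_{ij}b_{jk},\\
\mathcal T_3&=\sum_{j,k\le4}b_{jk}\sum_{i\le3}c_{ki}a_{ij},&
\mathcal T_4&=b_{55}\sum_{i\le5}c_{5i}a_{i5}.
\end{align*}
Each monomial $a_{ij}b_{jk}c_{ki}$ occurs in exactly one part, as the following
table shows.
\[
\begin{array}{c|c|c}
 & k\le4 & k=5\\\hline
j\le4 & \mathcal T_3\text{ if }i\le3,\quad \mathcal T_2\text{ if }i=4,\quad
        \mathcal T_1\text{ if }i=5 & \mathcal T_2\\\hline
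j=5 & \mathcal T_1 & \mathcal T_4
\end{array}
\]
The inner sums of $\mathcal T_1$ form one row and one column of the product of a
$5\times4$ by a $4\times5$ matrix, and so do those of $\mathcal T_2$. By
Lemma~\ref{lem:hook} with $n=4$, each of these two parts has border rank at
most~$24$. The inner sums of $\mathcal T_3$ form the product of a $4\times3$ by a
$3\times4$ matrix, which has border rank at most $36$ by
Lemma~\ref{lem:schonhage}. The part $\mathcal T_4$ has five monomials. By
Section~\ref{sec:rules},
\[
\BRank555\le24+24+36+5=89 .
\]
All our identities have integer coefficients, and we have divided only by powers
of~$\epsilon$. Thus Theorem~\ref{thm:main} is proved over every field.\qed

\begin{remark}\label{rem:88}
Lemma~\ref{lem:hook} with $n=3$ also bounds the border rank of $\mathcal T_3$ by
$15+\BRank333$. Hence, over every field,
\[
\BRank555\le68+\BRank333 .
\]
Smirnov~\cite{Smirnov} gave a scheme $\FAMMA333{20}$, which is one of those
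imported in~\cite{SS}. Over any field where that scheme is defined, in particular
over the real and the complex numbers, it follows that $\BRank555\le88$. We are
not aware of an earlier statement of this bound.
\end{remark}

\section{Perspectives}

Proposition~\ref{prop:border} holds in every inner dimension, so any short core
yields a whole family of schemes. Lemma~\ref{lem:core3}, for instance, also gives
$\FMMA434{38}$ and $\FMMA636{83}$. That lemma is the only step of our proof that
rests on a list of products special to one size, apart from Strassen's
identities. It would be interesting to see it as one case of a construction of
short cores of every order.

Our method does not reach the bound $\Rank555\le93$ of~\cite{MP}, and we leave
open whether that bound has a proof of the same kind. On the approximate side,
the five monomials of $\mathcal T_4$ are computed one by one, which makes them a
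natural place to look for a further saving.

\end{document}
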